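\documentclass[a4paper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\diffto}{\xrightarrow{\raisebox{-0.2 em}[0pt][0pt]{\smash{\ensuremath{\sim}}}}}
\newcommand{\rmap}{\longrightarrow}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Conn}{\mathscr{C}}

\begin{document}
\title{Complete connections by Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Frejlich's theorem that local triviality of a submersion by Lie algebroids is equivalent to the existence of a complete Ehresmann connection. The earlier proofs of existence, for fibre bundles as well as for Lie algebroids, glue local connections along infinitely many tubes, which must first be made disjoint. We look at one trivialization at a time and apply Baire's theorem, so that nothing has to be glued.

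The same argument shows that, in the locally trivial case, a generic connection is complete.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ehresmann connections are easily patched together by partitions of unity, but completeness does not survive the process: the average of two complete connections can be incomplete. For this reason the existence of a complete connection on a fibre bundle with noncompact fibre is a delicate matter. It was established by del Hoyo \cite{dH}, who also pointed out the gaps in the previous arguments. This note concerns the extension of that result to the following objects, introduced by Frejlich \cite{Fr}.

\begin{definition}
Let $p:\Sigma\to M$ be a surjective submersion, and let $A$ be a Lie algebroid on $\Sigma$ with anchor $\varrho$. The pair $\mathfrak{S}=(A,p)$ is a {\bf submersion by Lie algebroids} if $\varrho$ is transverse to the fibres $\Sigma_x=p^{-1}(x)$, that is, if $\tau:=p_*\varrho:A\to p^*(TM)$ is onto.
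\end{definition}

Each fibre then carries a Lie algebroid $A_x=\varrho^{-1}(T\Sigma_x)$, and one may ask whether $A$ is locally a product.

\begin{definition}
$\mathfrak{S}$ is {\bf locally trivial} if each $x\in M$ lies in an open set $U$ for which there is a Lie algebroid isomorphism $TU\times A_x\diffto A|_{p^{-1}(U)}$ whose base map $U\times\Sigma_x\to p^{-1}(U)$ commutes with the projections to $U$.
\end{definition}

An Ehresmann connection for $\mathfrak{S}$ is a right inverse of $\tau$. It is complete if paths in $M$ can be lifted horizontally from any initial point. Our goal is a simpler proof of \cite[Theorem C]{Fr}, which for $A=T\Sigma$ is del Hoyo's theorem:

\begin{theoremA}[Frejlich]
Local triviality of a submersion by Lie algebroids is equivalent to the existence of a complete Ehresmann connection.
\end{theoremA}

The hard part is to produce the connection. In \cite{dH} one takes a locally finite cover by trivializations, and recursively selects infinitely many tubes in each of them, so that tubes from different trivializations stay apart. A partition of unity adapted to these tubes then yields a connection which is the product one along each tube, and horizontal curves are trapped by the tubes. The proof in \cite{Fr} follows this plan, with a three-stage construction of subexhaustions whose boundaries are disjoint. The same technique is used for families of Lie groupoids in the recent work \cite{LM}.

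We keep del Hoyo's insight that it suffices to control the connection, in each trivialization, on a sequence of compact sets going to infinity. However, we do not ask that horizontal curves be unable to cross these sets. We only ask that they cross \emph{slowly}. This is an open condition on the connection, and a one-line formula shows that it is also dense. By Baire's theorem, countably many such conditions can be met at once. Thus two trivializations are never compared, and the locally finite cover, the recursive choice of disjoint tubes and the gluing all disappear. The conclusion is also stronger:

\begin{theoremB}
For a locally trivial submersion by Lie algebroids, the complete Ehresmann connections contain a dense $G_\delta$ subset of the space of all Ehresmann connections, in the compact-open $C^\infty$ topology.
\end{theoremB}
\noindent See Theorem \ref{thm : main} for a statement containing both results.

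\vspace{0.1cm}

Two of our devices are borrowed from other contexts. Detecting completeness by functions with bounded derivative is classical in Riemannian geometry \cite{Go}, and obtaining a property ``for infinitely many $n$'' from Baire's theorem is the standard method in the theory of universal families \cite{GE}. We have not found them applied to the present problem, nor have we found Theorem B in the literature. For the easy implication in Theorem A we claim no new idea: it is the flow argument behind the splitting theorem for Lie algebroids \cite{Fe,BLM}, also used in \cite{Fr}, which we reduce to a linear differential equation. No result of \cite{dH} or \cite{Fr} is used.

\vspace{0.2cm}

The note has two further sections.

\vspace{0.1cm}

\noindent\underline{Section \ref{sec : connections}} fixes the terminology, and shows how a complete section splits off a factor $T\R$ from a Lie algebroid.

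\vspace{0.1cm}

\noindent\underline{Section \ref{sec : completeness}} contains the category argument (Proposition \ref{pro : generic}) and the proof of Theorems A and B.

\section{Connections and flows}\label{sec : connections}

Manifolds are smooth, Hausdorff, second countable and without boundary. They need not be compact or connected. Fix a submersion by Lie algebroids $\mathfrak{S}=(A,p)$ on $M$. For a submanifold $N\subset M$, the vector bundle
\[
 A_N:=\varrho^{-1}\big(T(p^{-1}N)\big)=\tau^{-1}(TN)
\]
is a Lie algebroid on $p^{-1}(N)$, whose bracket is computed by extending sections locally to $\Sigma$.

An {\bf Ehresmann connection}, or simply a connection, is a vector bundle map $h:p^*(TM)\to A$ with $\tau h=\id$. Connections exist because $\tau$ is onto. They form a closed affine subspace $\Conn$ of the Fr\'echet space of sections of $\mathrm{Hom}(p^*(TM),A)$, with the topology of uniform convergence of all derivatives on compact sets. Hence $\Conn$ is nonempty and completely metrizable, and Baire's theorem applies: \emph{a countable intersection of dense open subsets of $\Conn$ is dense.}

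A {\bf lift} of a smooth path $c:[0,1]\to M$ is a curve $\gamma$ in $\Sigma$ with
\[
 p\gamma=c,\qquad \dot\gamma(t)=\varrho h_{\gamma(t)}(\dot c(t)).
\]
This is an ordinary differential equation, so each point of $\Sigma_{c(0)}$ is the initial point of a unique maximal lift. Either that lift is defined on $[0,1]$, or it is defined on some $[0,T)$ and leaves every compact set as $t\to T$. We call $h$ {\bf complete over} $K\subset M$ if the first alternative always holds for paths in $K$, and {\bf complete} if it is complete over $M$. The other formulations of completeness in \cite{Fr} are covered by Remark \ref{rem : definitions} below.

\begin{lemma}[Splitting off a line]\label{lem : line}
Let $E$ be a Lie algebroid on $S$, let $t\in C^\infty(S)$, and let $a\in\Gamma(E)$ be such that $\varrho(a)$ has a complete flow $\varphi_s$ and $\varrho(a)t=1$. Put $S_0=t^{-1}(0)$ and $E_0=\varrho^{-1}(TS_0)$. Then there is a Lie algebroid isomorphism $T\R\times E_0\diffto E$ covering $(s,y)\mapsto\varphi_s(y)$.
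\end{lemma}
\begin{proof}
Use the flow to identify $S$ with $\R\times S_0$ and $\varrho(a)$ with $\bd_t$. Then $E=\R a\oplus B$, where $B=\ker(\dd t\circ\varrho)$ restricts to $E_0$ on $S_0$. If $\varrho(b)t$ and $\varrho(b')t$ are constant, then $\varrho([b,b'])t=0$. So $\Gamma(B)$ is closed under brackets and is preserved by $[a,\cdot]$. By the Leibniz rule
\[
 [a,fb]=f[a,b]+(\bd_tf)b,
\]
the operator $[a,\cdot]$ is a covariant derivative on $B$ along the lines $\R\times\{y\}$. Its parallel transport is given by a linear equation, and so exists for all times. It identifies $B$ with $\R\times E_0$, and extends each $b\in\Gamma(E_0)$ to the unique $\widetilde b\in\Gamma(B)$ with $[a,\widetilde b]=0$. We obtain a vector bundle isomorphism
\[
 T\R\times E_0\rmap E,\qquad \bd_t\mapsto a,\quad b\mapsto\widetilde b.
\]
The vector field $\varrho(\widetilde b)$ commutes with $\bd_t$, so it is the $t$-independent extension of $\varrho(b)$. By the Jacobi identity, $[\widetilde b,\widetilde{b'}]$ commutes with $a$, so it is the extension of $[b,b']$. Thus our map preserves the anchors and brackets of the generating sections $\bd_t$ and $b\in\Gamma(E_0)$. By the Leibniz rule, it preserves those of all sections.
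\end{proof}

\section{Completeness and local triviality}\label{sec : completeness}

\begin{proposition}\label{pro : generic}
Suppose that $\mathfrak{S}$ is trivial over the open set $U$, and let $K\subset U$ be compact. Then the connections which are complete over $K$ contain a countable intersection of dense open subsets of $\Conn$.
\end{proposition}
\begin{proof}
Use the trivialization to write $p^{-1}(U)=U\times F$, and let $h^0$ be the product connection over $U$, given by the inclusion of the factor $TU$. Choose functions $g_n\in C^\infty_c(F)$ such that, on any given compact set, $g_n=1$ for all large $n$. Viewed as functions on $U\times F$, they satisfy $\dd g_n\circ\varrho h^0=0$. Fix a Riemannian metric on $M$, and put
\[
 N_n(h):=\sup_{y\in K\times F}\big|\dd g_n\circ\varrho h_y\big|,
 \qquad
 \mathscr{O}_k:=\{h\in\Conn \ | \ N_n(h)<1\text{ for some }n\geqslant k\},
\]
where the norm is that of $T^*_{p(y)}M$.

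\vspace{0.1cm}

\noindent\emph{Each $\mathscr{O}_k$ is open.} Only the compact set $K\times\supp g_n$ contributes to $N_n$, so $N_n$ is continuous.

\vspace{0.1cm}

\noindent\emph{Each $\mathscr{O}_k$ is dense.} Choose $\beta\in C^\infty_c(U)$ equal to $1$ on $K$. Given $h\in\Conn$, consider the connections
\[
 h^j:=h+(\beta\circ p)(1-g_j)(h^0-h),
\]
where the second term is extended by zero outside $p^{-1}(U)$. On any compact subset of $\Sigma$ we have $h^j=h$ for large $j$, so $h^j\to h$. Now fix $j$. For large $n$ we have $g_n=1$ near $\supp g_j$, and therefore, over $K$,
\[
 \dd g_n\circ\varrho h^j=g_j\,\dd g_n\circ\varrho h+(1-g_j)\,\dd g_n\circ\varrho h^0=0.
\]
Hence $h^j\in\mathscr{O}_k$.

\vspace{0.1cm}

\noindent\emph{Each $h\in\bigcap_k\mathscr{O}_k$ is complete over $K$.} Suppose that a path $c$ in $K$ has a maximal lift $\gamma$ with domain $[0,T)$. Choose $s<T$ such that $c|_{[s,T]}$ has length less than $1$. Since $N_n(h)<1$ for infinitely many $n$, there is such an $n$ with $g_n(\gamma(s))=1$. For $s\leqslant t<T$ we get
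\[
 g_n(\gamma(t))\ \geqslant\ 1-N_n(h)\int_s^t|\dot c|\ >\ 0.
\]
So $\gamma([s,T))$ lies in the compact set $K\times\supp g_n$, a contradiction.
\end{proof}

\begin{theorem}\label{thm : main}
For a submersion by Lie algebroids $\mathfrak{S}$, any one of the conditions below implies the others:
\begin{enumerate}[i)]
 \item $\mathfrak{S}$ is locally trivial;
 \item the complete connections contain a dense $G_\delta$ subset of $\Conn$;
 \item there is a complete connection;
 \item there is a connection $h$ such that the vector field $\varrho h(u)$ is complete for every compactly supported vector field $u$ on $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf i) $\Rightarrow$ ii)} Choose countably many compact sets $K_i$, each inside a trivializing open set, whose interiors cover $M$. By Proposition \ref{pro : generic} and Baire's theorem, there is a dense $G_\delta$ set of connections which are complete over every $K_i$. These are complete, since any path can be cut into finitely many pieces, each lying in some $K_i$.

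\vspace{0.1cm}

\noindent{\bf ii) $\Rightarrow$ iii)} The space $\Conn$ is nonempty.

\vspace{0.1cm}

\noindent{\bf iii) $\Rightarrow$ iv)} Lifts of integral curves of $u$ are integral curves of $\varrho h(u)$. So $\varrho h(u)$ is complete whenever $u$ is.

\vspace{0.1cm}

\noindent{\bf iv) $\Rightarrow$ i)} Given $x\in M$, take a chart $U\simeq\R^m$ centred at $x$, with coordinates $x_1,\dots,x_m$. The vector fields $\varrho h(\bd_k)$ are complete on $p^{-1}(U)$, because along any compact segment of a coordinate line $\bd_k$ agrees with a compactly supported vector field. Let $\R^k\subset\R^m$ be spanned by the first $k$ basis vectors. Then $h(\bd_k)$ restricts to a section $a$ of $A_{\R^k}$, and Lemma \ref{lem : line} with $t=x_k\circ p$ gives an isomorphism
\[
 T\R\times A_{\R^{k-1}}\diffto A_{\R^k},\qquad k=1,\dots,m.
\]
It commutes with the projections to $\R^k$, since the flow of $\varrho(a)$ covers translation in $x_k$. Composing these $m$ isomorphisms, we obtain a trivialization $TU\times A_x\diffto A_U$.
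\end{proof}

\begin{remark}\label{rem : definitions}
Three formulations of completeness are listed in \cite{Fr}, and Theorem A holds with any of them. Condition \emph{C2)} there is our definition. Condition \emph{C1)} asks that $\varrho h(u)$ be complete whenever $u$ is. As we just saw, it follows from completeness, and it implies the property in iv).

Condition \emph{C3)} asks that, for each path $c$, the flow of a time-dependent section $a_t$ with $a_t=h(\dot c(t))$ on $\Sigma_{c(t)}$ restrict to isomorphisms $A_{c(0)}\diffto A_{c(t)}$. This is a restatement of completeness. Indeed, the flow of $a_t$ consists of local Lie algebroid isomorphisms, defined wherever the flow of $\varrho(a_t)$ is \cite[Appendix]{CF}, and the trajectories of $\varrho(a_t)$ lying over $c$ are the lifts of $c$. So \emph{C3)} implies that lifts exist on $[0,1]$. Conversely, if $h$ is complete, lifting $c$ and its reverse shows that the flow maps $\Sigma_{c(0)}$ diffeomorphically onto $\Sigma_{c(t)}$. Since it intertwines anchors, it maps $A_{c(0)}$ isomorphically onto $A_{c(t)}$.
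\end{remark}

We end by returning to the failure of convexity. In \cite[Example 1]{dH}, a particular incomplete connection on $\R^2\to\R$ is written as the average of two complete ones. This turns out to be always possible.

\begin{corollary}
Every connection for a locally trivial submersion by Lie algebroids is the average of two complete connections.
\end{corollary}
\begin{proof}
Let $\mathscr{G}\subset\Conn$ be a dense $G_\delta$ set of complete connections, and let $h\in\Conn$. The reflection $h'\mapsto 2h-h'$ is a homeomorphism of $\Conn$, so by Baire's theorem there is $h'\in\mathscr{G}$ with $2h-h'\in\mathscr{G}$. The average of these two connections is $h$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BLM} H.~Bursztyn, H.~Lima and E.~Meinrenken, \emph{Splitting theorems for Poisson and related structures}, J. Reine Angew. Math. \textbf{754} (2019), 281--312.

\bibitem{CF} M.~Crainic and R.~L.~Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. (2) \textbf{157} (2003), 575--620.

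\bibitem{dH} M.~del Hoyo, \emph{Complete connections on fiber bundles}, Indag. Math. \textbf{27} (2016), 985--990; arXiv:1512.03847.

\bibitem{Fe} R.~L.~Fernandes, \emph{Lie algebroids, holonomy and characteristic classes}, Adv. Math. \textbf{170} (2002), 119--179.

\bibitem{Fr} P.~Frejlich, \emph{Submersions by Lie algebroids}, J. Geom. Phys. \textbf{137} (2019), 237--246; arXiv:1807.08382.

\bibitem{Go} W.~B.~Gordon, \emph{An analytical criterion for the completeness of Riemannian manifolds}, Proc. Amer. Math. Soc. \textbf{37} (1973), 221--225.

\bibitem{GE} K.-G.~Grosse-Erdmann, \emph{Universal families and hypercyclic operators}, Bull. Amer. Math. Soc. \textbf{36} (1999), 345--381.

\bibitem{LM} M.~Lau and I.~M\u{a}rcu\c{t}, \emph{Multiplicative Ehresmann connections for Lie groupoid fibrations}, arXiv:2604.22394 (2026).

\end{thebibliography}

\end{document}
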